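# From quantum optics to aging: an exact Lévy flight description of subrecoil cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal lifetime distribution of Bertin and Bardou rests on independent jumps, exponential sojourn times and instantaneous return to the traps. For one-dimensional subrecoil cooling we remove all three assumptions, and solve the full quantum master equation at long times, uniformly in the recoil frequency. The scaling function is replaced by an explicit one-parameter family, and the cooled fraction is the Mittag-Leffler function $E_{1/4}[-(t/t_*)^{1/4}]$. The time $t_*$ is computed exactly, and the Bertin–Bardou law is recovered if and only if $t\ll t_*$. The same proof covers a class of cooling schemes with general trapping and Doppler exponents.

## I. Introduction

Statistical physics often replaces a complicated microscopic dynamics by a simple random process. This step is delicate when the mean time spent in a state is infinite, because rare events that the simple process ignores may control the long-time behavior. Subrecoil laser cooling [1,2] and aging in trap models [3] are two such situations.

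Bertin and Bardou [4] described both with one master equation. If successive lifetimes are drawn independently from a law with tail $\tau^{-1-\alpha}$, $0<\alpha<1$, the lifetime of the state occupied at a large time $t$ has density $\mathcal P(\tau,t)=t^{-1}\phi(\tau/t)$, where

$$
\phi(u)=\frac{\sin\pi\alpha}{\pi\,\Gamma(\alpha)}\,u^{-1-\alpha}\int_0^1 z^{\alpha-1}e^{-(1-z)/u}\,dz. \tag{1}
$$

A real atom does not satisfy these assumptions. Its successive momenta are correlated, it evolves coherently between emissions, and the Doppler effect makes its excursions to large momenta very slow.

The renewal theory of Bardou and coworkers [5,6] models the last effect by independent return times. For dark-state cooling it gives the trapping exponent $1/2$, the return exponent $1/4$, the limiting peak shapes, and a cooled fraction decaying as $t^{-1/4}$. Approximate treatments of the kinetic equations have also been developed [7,8]. Numerical solutions of the quantum equations show that simple scaling fails at long times because of the Doppler shift [9]. More recently, infinite invariant densities were obtained for renewal models [10], and such models were compared with simulations of correlated classical dynamics [11,12]. To our knowledge, none of these works derives the long-time state from the quantum equations with a controlled error.

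The aim of this paper is to give such a derivation, for any Rabi frequency and detuning. We obtain the density matrix with vanishing relative error, on a momentum range that contains all the atoms. The result is uniform in the recoil frequency. It therefore determines when Eq. (1) holds for the real system, and gives the whole crossover by which it breaks down.

The paper is organized as follows. Section II presents two physical examples. Section III places them in one framework, states the solution and discusses its consequences. Proofs are given in Appendices A and B, and Appendix C suggests a project.

## II. Physical examples

### A. Quantum dynamics of dark-state cooling

Consider the standard $\sigma^+/\sigma^-$ scheme of velocity-selective coherent population trapping [2], with momenta in units of the photon momentum. The lasers couple the excited state $|e\rangle$ of momentum $p$ to two ground states $|\sigma\rangle$, $\sigma=\pm1$, of momenta $p+\sigma$. Between emissions this family evolves under

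$$
H=\Delta\sum_\sigma\sigma|\sigma\rangle\langle\sigma|-\Big(\delta+\frac{i\gamma}2\Big)|e\rangle\langle e|+\frac\Omega2\sum_\sigma\big(|e\rangle\langle\sigma|+|\sigma\rangle\langle e|\big),\qquad \Delta=\nu p.
$$

Here $\gamma>0$ is the linewidth, $\Omega>0$ the Rabi frequency, $\delta$ the detuning including the recoil shift, and $\nu$ twice the recoil frequency. The $3\times3$ density matrix of the family obeys [2]

$$
\partial_t\rho=-i(H\rho-\rho H^\dagger)+\frac12\sum_\sigma j(p+\sigma,t)\,|\sigma\rangle\langle\sigma|,\qquad j=\gamma\,N*\rho_{ee}. \tag{2}
$$

The star denotes convolution in $p$, and $N(u)=\frac38(1+u^2)$, $|u|\le1$, is the distribution of the emission recoil. The variance of a complete step is $2D$, with $D=7/10$.

Initially the atoms are in an unpolarized ground state, $\rho(p,0)=\frac12\sum_\sigma f(p+\sigma)|\sigma\rangle\langle\sigma|$, where $f$ is a bounded probability density of compact support. We write $P(p,t)=\operatorname{Tr}\rho(p,t)$.

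An atom that has just arrived in $|\sigma\rangle$ emits its next photon after a sojourn time of density

$$
w_\sigma(\Delta,t)=\gamma\,|\langle e|e^{-iHt}|\sigma\rangle|^2. \tag{3}
$$

This is the delay function of quantum jump theory [13], and it is not exponential. Its mean, averaged over $\sigma$, is the familiar inverse fluorescence rate

$$
\bar\tau(\Delta)=\frac1\gamma\left[\frac{\Omega^2}{4\Delta^2}+1+\frac{\gamma^2+4\delta^2+4\Delta^2}{\Omega^2}\right]. \tag{4}
$$

It diverges at $\Delta=0$ because of the dark state, and at large $\Delta$ because of the Doppler shift.

### B. Rate models

Other schemes, such as Raman cooling, are commonly modeled by a scattering rate $R(\Delta)$, so that $w_\sigma=Re^{-Rt}$. We keep the same recoil steps. We take $R$ continuous and positive for $\Delta\ne0$, with $R\sim a_0|\Delta|^\beta$ at zero and $1/R\sim b_0|\Delta|^\kappa$ at infinity. The cases $\beta=2,4,6$ are the ones considered in Ref. [4].

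## III. Unified description in terms of sojourn times

### A. Distribution of sojourn times

Let $\bar\tau_\sigma$ be the mean of $w_\sigma$, and $\bar\tau=(\bar\tau_++\bar\tau_-)/2$. Let $W_\sigma(t)=\int_t^\infty w_\sigma$ be the survival probability. A hat denotes the Laplace transform in time, with $\operatorname{Re}s>0$. We use only three properties.

**(I)** The means are continuous and positive for $\Delta\neq0$, and $W_\sigma(t)\le Ce^{-ct/\bar\tau}$. For some $\beta\ge2$, $\kappa>0$ and $0<\chi\le1$,

$$
\bar\tau_\sigma\sim\frac{\chi}{a_0|\Delta|^\beta}\quad(\Delta\to0),\qquad \bar\tau_\sigma\sim b_0|\Delta|^\kappa\quad(|\Delta|\to\infty).
$$

**(II)** As $s\to0$, uniformly in $\Delta$,

$$
v_\sigma\equiv1-\hat w_\sigma=(1+o(1))\,v^0_\sigma,\qquad \frac1{v^0_\sigma}=\frac1{s\bar\tau_\sigma}+\frac1{\chi_\Delta},
$$

where $\chi_\Delta=\chi$ for $|\Delta|\le1$ and $\chi_\Delta=1$ otherwise. For small $s$ and $k=1,2$, one also has $|s^k\partial_s^k\hat w_\sigma|\le C\min(1,|s|\bar\tau)$.

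**(III)** On every region $|s|\ge s_0>0$, one has $\sup_{\Delta,s}|\hat w_\sigma|<1$. There, $|\partial_s^k\hat w_\sigma|\le C(1+|\Delta|)^{n_0}|s|^{-2}$ for $k=1,2$ and some $n_0$.

For rate models these properties follow from $\hat w_\sigma=R/(s+R)$, with $\chi=1$. Appendix A proves them for the quantum model, with

$$
\beta=\kappa=2,\qquad \chi=\tfrac12,\qquad a_0=\frac{2\gamma}{\Omega^2},\qquad b_0=\frac4{\gamma\Omega^2}. \tag{5}
$$

### B. Master equation for the flux

Integrating Eq. (2) from the last emission gives the exact relation

$$
P(p,t)=\frac12\sum_\sigma\Big[f(p+\sigma)W_\sigma(t)+\int_0^t j(p+\sigma,t')\,W_\sigma(t-t')\,dt'\Big]. \tag{6}
$$

In the same way, $h=f+\hat j$ satisfies

$$
h=f+T_sh,\qquad T_sh=N*\Big[\frac12\sum_\sigma\hat w_\sigma h_\sigma\Big],\qquad h_\sigma(p)\equiv h(p+\sigma). \tag{7}
$$

Equations (6) and (7) define the dynamics for any sojourn law obeying (I)–(III). They retain all correlations between successive momenta.

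### C. Solution of the master equation

Set $\alpha=1/\beta$, $\theta=1/(2+\kappa)$, $a=a_0\nu^\beta$ and $b=b_0\nu^\kappa$. Define

$$
G(s)=\frac1{c_1s^\alpha+c_2s^\theta},\qquad
c_1=\frac{2\pi\alpha\chi}{a^{\alpha}\sin\pi\alpha},\qquad
c_2=2D\,\frac{\Gamma(1-\theta)}{\Gamma(1+\theta)}\Big(\frac{\theta^2b}D\Big)^\theta, \tag{8}
$$

$$
Y_s(p)=\frac1{\Gamma(\theta)}\int_0^\infty u^{\theta-1}\exp\Big(-u-\frac{\theta^2b\,s\,|p|^{1/\theta}}{Du}\Big)du. \tag{9}
$$

Let $S(t)$ and $j^*(p,t)$ be the inverse Laplace transforms of $G$ and $GY_s(p)$. The two terms in $1/G$ correspond to trapping and to return, as the renewal picture of Ref. [6] suggests.

The width of the cold peak is of order $\ell_t=t^{-\alpha}/\nu$, and that of the hot cloud is of order $L_t=(t/\nu^\kappa)^\theta$. We put $\Psi_t=\min(1,\ell_t)+1/L_t$.

**Main result.** *Fix a sojourn law obeying (I)–(III), the initial density $f$, and constants $\nu_0,M>0$. As $at\to\infty$,*

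$$
P(p,t)=(1+o(1))\;\bar\tau(\nu p)\int_0^t j^*(p,t')\;a|p|^\beta e^{-a|p|^\beta(t-t')}\,dt', \tag{10}
$$

*uniformly in $0<\nu\le\nu_0$ and $0<|p|\le M/\Psi_t$. The probability outside this range vanishes when $at\to\infty$ and then $M\to\infty$. The cooled fraction $f_c(t)=\int_{|p|\le1}P\,dp$ satisfies, uniformly in $\nu$,*

$$
f_c(t)=(1+o(1))\,f_c^*(t),\qquad \hat f_c^*(s)=c_1s^{\alpha-1}G(s). \tag{11}
$$

*In the quantum model, on the same range as Eq. (10),*

$$
\rho(p,t)=P(p,t)\left[\frac{X(\nu p)}{\operatorname{Tr}X(\nu p)}+o(1)\right], \tag{12}
$$

*where $X$ is the explicit matrix (A1).*

The condition $at\to\infty$ says only that the peak is much narrower than one photon momentum. The recoil frequency may stay fixed, or tend to zero at any rate compatible with that condition.

### D. Link with lifetimes and physical observables

The long-lived state of momentum $p$ has lifetime $\tau=1/(a|p|^\beta)$. In the peak, $j^*$ reduces to $S$, and a change of variables in Eq. (10) gives

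$$
\mathcal P(\tau,t)\sim\frac{c_1\sin\pi\alpha}{\pi}\,\tau^{-1-\alpha}\int_0^tS(t')\,e^{-(t-t')/\tau}dt'.
$$

Suppose first that $\mu=\alpha-\theta>0$, and put $t_*=(c_1/c_2)^{1/\mu}$. Write $E_{\mu,\alpha}(z)=\sum_{n\ge0}z^n/\Gamma(n\mu+\alpha)$ and $E_\mu=E_{\mu,1}$ for the Mittag-Leffler functions. Inverting Eq. (8) gives $S(t)=c_1^{-1}t^{\alpha-1}E_{\mu,\alpha}[-(t/t_*)^\mu]$. Hence $\mathcal P(\tau,t)\sim t^{-1}\phi(\tau/t;t/t_*)$, with

$$
\boxed{\;\phi(u;x)=\frac{\sin\pi\alpha}\pi\,u^{-1-\alpha}\int_0^1z^{\alpha-1}E_{\mu,\alpha}\big[-(xz)^\mu\big]\,e^{-(1-z)/u}\,dz\;} \tag{13}
$$

and

$$
f_c(t)\sim E_\mu\big[-(t/t_*)^\mu\big]. \tag{14}
$$

At $x=0$, Eq. (13) is Eq. (1). For $x>0$ its total mass is $E_\mu(-x^\mu)<1$. Thus, in the subrecoil regime, the Bertin–Bardou law holds if and only if $t/t_*\to0$. All microscopic parameters enter Eq. (13) through the single time $t_*$.

For the quantum model, $\alpha=1/2$, $\mu=1/4$, and

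$$
t_*=\left(\frac{\pi\,\Gamma(1/4)}{16\,\Gamma(3/4)}\right)^4\frac{\Omega^6}{D^3\gamma\,\nu^6}\approx0.33\,\frac{\Omega^6}{\gamma\,\nu^6}. \tag{15}
$$

This time does not depend on the detuning. Since $at_*\approx0.66\,(\Omega/\nu)^4$, the window $1/a\ll t\ll t_*$ in which Eq. (1) holds is wide when the recoil is small.

For $t\gg t_*$ the second term of $1/G$ dominates. Outside the peak, Eqs. (9), (10) and (12) then give

$$
\rho(p,t)\sim\frac{X(\nu p)}{2c_2\Gamma(1/4)}\;t^{-3/4}\exp\Big(-\frac{bp^4}{16Dt}\Big). \tag{16}
$$

The matrix $X(\nu p)$ is a non-normalizable stationary solution of Eq. (2). At fixed $p\ne0$, Eq. (16) therefore establishes a quantum counterpart of the infinite invariant density of Ref. [10], coherences included.

The remaining cases follow from Eq. (8) in the same way. If $\alpha=\theta$, Eq. (1) is multiplied by $c_1/(c_1+c_2)$. If $\alpha<\theta$, it is recovered as $t\to\infty$ at fixed $\nu$. For a Lorentzian Doppler tail ($\kappa=2$), the exponents $\beta=2,4,6$ thus give a vanishing, a finite and a complete cooled fraction, respectively.

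## IV. Conclusion

We have derived the Lévy flight description of dark-state cooling from the quantum master equation, without assuming independent jumps, adiabatic elimination or momentum diffusion. Universality survives in the enlarged form (13), which contains the Bertin–Bardou law as a limit and describes its decay.

The result concerns one dimension and an ideal dark state. Uniformity is proved in $\nu$ at fixed $\gamma$, $\Omega$ and $\delta$, and no convergence rate is claimed. Schemes in higher dimensions have infinite momentum families and are not covered.

## Appendix A: Sojourn times in the quantum model

Use the dark and bright states $|0\rangle=(|+\rangle-|-\rangle)/\sqrt2$ and $|1\rangle=(|+\rangle+|-\rangle)/\sqrt2$. Then $H_{01}=\Delta$ and $H_{1e}=\omega\equiv\Omega/\sqrt2$.

**Finite $\Delta$.** An eigenvector $\psi$ with eigenvalue $\lambda$ has decay rate $-2\operatorname{Im}\lambda=\gamma|\psi_e|^2/\|\psi\|^2$. If $\psi_e=0$, the eigenvalue equation forces $\psi_1=0$ and then $\Delta=0$. Hence $\|e^{-iHt}\|\le Ce^{-ct}$ uniformly on compact sets of $\Delta\ne0$.

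The matrix $X=\sum_\sigma\int_0^\infty e^{-iHt}|\sigma\rangle\langle\sigma|e^{iH^\dagger t}dt$ is then the unique solution of $i(HX-XH^\dagger)=\sum_\sigma|\sigma\rangle\langle\sigma|$. It is Hermitian, and substitution verifies

$$
\begin{gathered}
X_{11}=\frac{2\Delta^2+\omega^2+2\delta^2+\gamma^2/2}{\gamma\omega^2},\quad X_{00}=X_{11}-\frac2\gamma+\frac{\omega^2}{\gamma\Delta^2},\quad X_{ee}=\frac2\gamma,\\
X_{01}=\frac{\delta(4\Delta^2-\omega^2)}{\gamma\omega^2\Delta}+\frac i{2\Delta},\quad X_{0e}=\frac{2\Delta^2-\omega^2}{\gamma\omega\Delta},\quad X_{1e}=\frac{2\delta+i\gamma}{\gamma\omega}.
\end{gathered}\tag{A1}
$$

Equation (4) is $\bar\tau=\frac12\operatorname{Tr}X$.

**Small $\Delta$.** At $\Delta=0$ the eigenvalue zero is simple, and the other two are damped. Perturbation theory gives the slow eigenvalue $-\Delta^2(\delta+i\gamma/2)/\omega^2+O(\Delta^4)$, so its decay rate is $R\sim a_0\Delta^2$. Its projector is $\Pi=|0\rangle\langle0|+O(\Delta)$. Therefore

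$$
w_\sigma=A\,Re^{-Rt}+r(t),\qquad A=\|\Pi|\sigma\rangle\|^2\to\tfrac12. \tag{A2}
$$

The remainder $r$ and its time derivatives are $O(e^{-ct})$. By dominated convergence, $\int|r|\to\int w_\sigma(0,t)\,dt=\frac12$.

**Large $\Delta$.** The eigenvalues are $\pm\Delta+O(1/\Delta)$ and $-\delta-i\gamma/2+O(1/\Delta)$. The eigenvector close to $|\sigma\rangle$ has excited component $\sim\Omega/(2\sigma\Delta)$ and opposite ground component $O(\Delta^{-2})$. Both slow modes thus have decay rates $R,R'\sim1/(b_0\Delta^2)$.

Since $H$ is symmetric, its left and right eigenvectors coincide. The three modes then contribute to $\langle e|e^{-iHt}|\sigma\rangle$ with amplitudes of order $\Delta^{-1}$, $\Delta^{-3}$ and $\Delta^{-1}$. This gives

$$
w_\sigma=A\,Re^{-Rt}+A'R'e^{-R't}+r(t),\qquad A\to1,\quad A'=O(\Delta^{-4}). \tag{A3}
$$

Here $r$ is a sum of exponentials with bounded coefficients, each either damped at a rate bounded below or oscillating at frequency $\sim2|\Delta|$. Moreover $\int|r|=O(\Delta^{-2})$.

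**Properties (I) and (II).** In both limits, $\hat r$ extends analytically and boundedly to a fixed disc around $s=0$. Thus

$$
v_\sigma=\frac{As}{s+R}+\frac{A's}{s+R'}+s\,\varrho(s),
$$

with $\varrho$ bounded and analytic in that disc, and $A'=0$ for small $\Delta$. This formula gives the asymptotics of the means, with the constants (5), and the derivative bounds in (II).

It also shows that $v_\sigma/v_\sigma^0$ is as close to $1$ as desired, for small $s$, outside a large enough compact set of $\Delta\ne0$. On that set, $\hat w_\sigma$ is bounded and analytic in a fixed disc, and both $v_\sigma$ and $v^0_\sigma$ equal $s\bar\tau_\sigma+O(s^2)$. This proves (II). The bound on $W_\sigma=\|e^{-iHt}|\sigma\rangle\|^2$ follows from the three spectral descriptions above.

**Property (III).** For $|s|\ge s_0$, Eqs. (A2) and (A3) give $|\hat w_\sigma|\le\frac12+o(1)$ in both limits. On the remaining compact set, $w_\sigma$ is a probability density depending continuously on $\Delta$ in $L^1$. Its transform has modulus below $1$ for $\operatorname{Re}s\ge0$, $s\neq0$, and vanishes uniformly at infinity. Hence $\sup|\hat w_\sigma|<1$.

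Finally, $w_\sigma=O(t^2)$ at $t=0$, so two integrations by parts give $|\partial_s^k\hat w_\sigma|\le|s|^{-2}\|\partial_t^2(t^kw_\sigma)\|_1$. For $k\le2$ this norm is bounded near $\Delta=0$ by Eq. (A2), and grows at most polynomially by Eq. (A3).

## Appendix B: Explicit solution of the master equation

We combine energy estimates on the resolvent, in the spirit of Ref. [14], with inversion along a vertical line, as in strong renewal theory [15]. Constants are independent of $\nu,p,s,t$. The notation $A\asymp B$ means that $A/B$ is bounded above and below.

### 1. Scales and norms

Put $\ell=|s|^\alpha/\nu$, $L=(|s|\nu^\kappa)^{-\theta}$ and $\Psi=\min(1,\ell)+1/L$. At $|s|=1/t$ these are $\ell_t,L_t,\Psi_t$, and $at\to\infty$ means $\ell_t\to0$.

Because $\beta\ge2$, we have $|s|\le C\nu^2\ell^\beta$. So $\ell\to0$ implies, uniformly in $\nu$,

$$
s\to0,\qquad L\to\infty,\qquad \nu L=(\nu^2/|s|)^\theta\to\infty,\qquad |s|L^2=(\nu L)^{-\kappa}\to0. \tag{B1}
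$$

Take $|s|\le s_0$ with $s_0$ small, so that in particular $L\ge1$. By (I) and (II),

$$
|v_\sigma|\asymp m(p)\equiv\min(1,|s|\bar\tau)\asymp d(p)+\min(1,L^{-2}|p/L|^\kappa),\qquad d(p)\equiv\min(1,|\ell/p|^\beta).
$$

For $g\in L^2(\mathbb R)$ write $\tilde g=N*g$, and let $\check g$ be its Fourier transform. Define

$$
\mathcal E(g,h)=\int(1-\check N\cos\xi)\,\overline{\check g}\,\check h\,\frac{d\xi}{2\pi},\qquad \|g\|_s^2=\mathcal E(g,g)+\int m|g|^2 .
$$

We have $1-\check N\cos\xi\asymp\min(1,\xi^2)$ and $\check N=O(1/|\xi|)$. Consequently

$$
\|\tilde g'\|_2^2+\|g-\tilde g\|_2^2+\|g-g_\sigma\|_2^2\le C\,\mathcal E(g,g).
$$

In particular, replacing $g$ by $\tilde g$ or $g_\sigma$ in $\int m|g|^2$ gives an equivalent norm.

Now apply $|\tilde g(0)|^2\le\frac2{|I|}\int_I|\tilde g|^2+C|I|\,\|\tilde g'\|_2^2$ to two intervals. On $I=[0,\min(1,\ell)]$ we have $m\ge c$, and on $I=[L,2L]$ we have $m\ge cL^{-2}$. Together they give $|\tilde g(0)|\le C\Psi^{-1/2}\|g\|_s$.

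Also $|\tilde g(p)-\tilde g(0)|\le C|p|^{1/2}\|g\|_s$, and $m\ge cL^{-2}$ for all $|p|\ge L$. With $q(p)=\Psi^{-1/2}+|p|^{1/2}$, we conclude that

$$
\|g\|_{L^2(p-2,p+2)}\le Cq(p)\|g\|_s,\qquad \|\tilde g\|_2\le CL\|g\|_s. \tag{B2}
$$

### 2. Bounds on the exact solution

With $\langle g,h\rangle=\int\bar gh$, Eq. (7) gives

$$
\langle g,(1-T_s)h\rangle=\mathcal E(g,h)+\frac12\sum_\sigma\int\overline{\tilde g}\,v_\sigma h_\sigma. \tag{B3}
$$

Take $g=h$, and first replace $v_\sigma$ by $v^0_\sigma$. The right side becomes $\mathcal E+Q+Z$, where $\mathcal E=\mathcal E(h,h)$ and

$$
Q=\frac12\sum_\sigma\int v^0_\sigma|h_\sigma|^2,\qquad Z=\frac12\sum_\sigma\int\overline{(\tilde h-h_\sigma)}\,v^0_\sigma h_\sigma .
$$

Since $\operatorname{Re}(1/v_\sigma^0)\ge1$, we have $|v_\sigma^0|^2\le\operatorname{Re}v_\sigma^0$. Since $\check N^2\le1$, we have $\frac12\sum_\sigma\|\tilde h-h_\sigma\|_2^2\le2\mathcal E$. Hence

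$$
|Z|\le\sqrt{2\mathcal E\operatorname{Re}Q}\le|\mathcal E+Q|/\sqrt2 .
$$

All values of $v^0_\sigma$ lie in the same quadrant as $s$, so $|\mathcal E+Q|\ge c\|h\|_s^2$. By (II), restoring $v_\sigma$ costs $o(1)\|h\|_s^2$. For $s_0$ small enough,

$$
|\langle h,(1-T_s)h\rangle|\ge c\|h\|_s^2\qquad\text{for all }h\in L^2.
$$

Suppose that $u\in L^2$ solves $u=F+T_su$, and that $|\langle g,F\rangle|\le K\|g\|_s$ for all $g$. The last inequality, Eq. (B2) and the boundedness of $N$ give

$$
\|u\|_s\le CK,\qquad |u(p)|\le|F(p)|+CKq(p). \tag{B4}
$$

By (III), $h=\sum_nT_s^nf$ converges in $L^2\cap L^\infty$ and is analytic for $\operatorname{Re}s>0$. Equation (B4) applies to it with $K=C\Psi^{-1/2}$.

The first two $s$-derivatives of $h$ solve the same equation, with sources $(\partial_sT_s)h$ and $(\partial_s^2T_s)h+2(\partial_sT_s)\partial_sh$. By (II) and Eq. (B2),

$$
|\langle g,(\partial_s^kT_s)u\rangle|\le C|s|^{-k}\|g\|_s\|u\|_s,\qquad |(\partial_s^kT_s)u(p)|\le C|s|^{-k}q(p)\|u\|_s .
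$$

Applying Eq. (B4) successively gives

$$
|\partial_s^kh(p,s)|\le C|s|^{-k}\Psi^{-1/2}q(p),\qquad k=0,1,2. \tag{B5}
$$

For $|s|\ge s_0$ we differentiate the series directly. The term $T_s^nf$ is an average of products of $n$ factors $\hat w_\sigma$, evaluated at momenta $|p|\le C+2n$. By (III), its second derivative is bounded by $|s|^{-2}$ times a polynomial in $n$ times a geometrically decaying factor. Thus

$$
|\partial_s^2h(p,s)|\le C|s|^{-2},\qquad |s|\ge s_0. \tag{B6}
$$

### 3. The solution at small $s$

Equation (9) equals $2(z/2)^\theta K_\theta(z)/\Gamma(\theta)$, where $K_\theta$ is the modified Bessel function and $z=2\theta\sqrt{sb/D}\,|p|^{1/(2\theta)}$. The Bessel equation and the expansions of $K_\theta$ give $Y(0)=1$ and

$$
-DY''+sb|p|^\kappa Y=c_2s^\theta\delta_0,\qquad |Y|+L|Y'|\le Ce^{-c|p|/L}. \tag{B7}
$$

Here $\delta_0$ is the Dirac mass at $p=0$. These relations, and $|G|\asymp1/(\ell+1/L)$, hold throughout the sector $|\arg s|\le3\pi/4$.

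Let $\ell\to0$, and insert $h=Y$ in Eq. (B3). We make four replacements, each at a cost $o(\Psi^{1/2})\|g\|_s$.

*(a) Replace $\mathcal E(g,Y)$ by $D\int\overline{\tilde g'}\,Y'$.* The symbols differ by $1-\check N\cos\xi-D\xi^2\check N=O(\min(\xi^4,|\xi|))$. Equation (B7) gives $|\xi^2\check Y|\le C/L$. By Cauchy–Schwarz the cost is at most $CL^{-1}\|g\|_s$.

*(b) Replace the shifted function $Y(p+\sigma)$ by $Y(p)$.* Since $\int m\,e^{-c|p|/L}\le C\Psi$, the cost is at most $CL^{-1}\Psi^{1/2}\|g\|_s$.

*(c) Replace $v_\sigma$ by $V_0+V_1$,* where $V_0=\chi s/(s+a|p|^\beta)$ and $V_1=sb|p|^\kappa$. Fix $\eta>0$. Treating small, intermediate and large $\Delta$ separately, (I) and (II) give, for small $s$,

$$
|v_\sigma-V_0-V_1|\le\eta\,(d+|V_1|)+C_\eta|s|+C|V_1|^2 .
$$

By Eqs. (B2) and (B7), the cost is at most

$$
C\big[\eta\,\ell^{1/2}+(\eta+C_\eta|s|L^2+L^{-2})L^{-1/2}\big]\|g\|_s .
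$$

This has the required order by Eq. (B1), since $\eta$ is arbitrary.

*(d) Replace $\int\overline{\tilde g}\,V_0Y$ by $\overline{\tilde g(0)}\int V_0=c_1s^\alpha\,\overline{\tilde g(0)}$.* We have $|Y-1|\le C|p/L|^{1/2}$ and $|\tilde g(0)|\le CL^{1/2}\|g\|_s$. Therefore $|\overline{\tilde g}\,Y-\overline{\tilde g(0)}|\le C|p|^{1/2}\|g\|_s$. The cost is at most $C\|g\|_s\int d(p)|p|^{1/2}dp\le C\ell^{3/2}\|g\|_s$.

After these replacements, Eq. (B7) yields

$$
\langle g,(1-T_s)Y\rangle=\overline{\tilde g(0)}/G+o(\Psi^{1/2})\|g\|_s .
$$

Also $\langle g,f\rangle=\overline{\tilde g(0)}+O(\|g\|_s)$. The residual $F=f-(1-T_s)GY$ therefore satisfies $|\langle g,F\rangle|\le o(\Psi^{-1/2})\|g\|_s$.

The residual is also uniformly bounded. Indeed, $Y$ varies by $O(1/L)$ over one step, and the integral of $m\,e^{-c|p|/L}$ over any interval is $O(\Psi)$, so $|(1-T_s)Y|\le C\Psi$.

We now apply Eq. (B4) to $u=h-GY$, and use $|Y(p+\sigma)-Y(p)|\le C/L$. The result is

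$$
h(p+\sigma,s)-G(s)Y_s(p)=o(1/\Psi),\qquad |p|\le M/\Psi. \tag{B8}
$$

### 4. Return to physical time

Invert $GY$ along the rays $\arg s=\pm3\pi/4$, joined by an arc of radius $1/t$. Equation (B7) gives, for $k=0,1$,

$$
|\partial_t^kj^*(p,t)|\le\frac{Ce^{-c|p|/L_t}}{t^{1+k}\Psi_t},\qquad |j^*(p,t)-S(t)|\le\frac{C|p|}{L_t\,t\Psi_t}. \tag{B9}
$$

Folding the contour for $G$ onto the negative axis gives

$$
S(t)=\frac1\pi\int_0^\infty e^{-\lambda t}\,\frac{c_1\lambda^\alpha\sin\pi\alpha+c_2\lambda^\theta\sin\pi\theta}{|c_1\lambda^\alpha e^{i\pi\alpha}+c_2\lambda^\theta e^{i\pi\theta}|^2}\,d\lambda .
$$

So $S$ decreases, and $S(t)\ge c/(t\Psi_t)$ when $\ell_t\le1$. By Eq. (9), $j^*$ is the convolution of $S$ with the law of $\theta^2b|p|^{1/\theta}/(DU)$, where $U$ is a Gamma variable of shape $\theta$. It follows that $j^*(p,t)\ge c_M/(t\Psi_t)$ for $|p|\le ML_t$. This range contains $|p|\le M/\Psi_t$.

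For $|p|\le M/\Psi_t$, write

$$
t^2\,[\,j(p+\sigma,t)-j^*(p,t)\,]=\frac1{2\pi i}\int_{\operatorname{Re}s=1/t}e^{st}\,\partial_s^2\,[\,h(p+\sigma,s)-GY_s(p)\,]\,ds .
$$

The function $\Psi$ increases with $|s|$. By Eqs. (B5) and (B6), and Cauchy's estimate for $GY$ in the sector, the integrand is at most $C_M|s|^{-2}/\Psi_t$. The part $|s|>\Lambda/t$ thus contributes at most $C_Mt/(\Lambda\Psi_t)$.

For fixed $\Lambda$, the remaining part is $o(t/\Psi_t)$, by Eq. (B8) and Cauchy's estimate on discs of radius $1/(2t)$. Letting $\Lambda\to\infty$ and using the lower bound on $j^*$, we obtain

$$
j(p+\sigma,t')=(1+o(1))\,j^*(p,t'),\qquad \varepsilon t\le t'\le t, \tag{B10}
$$

for each fixed $\varepsilon>0$. The extension from $t$ to $t'$ uses $\Psi_{t'}\asymp\Psi_t$.

Early times contribute little. Positivity and Eq. (B5) give, for large $at$,

$$
\int_0^{\varepsilon t}j(p+\sigma,t')\,dt'\le e\,h\big(p+\sigma,1/(\varepsilon t)\big)\le C_M\,\varepsilon^{\min(\alpha,\theta)/2}/\Psi_t . \tag{B11}
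$$

The same bound holds for $j^*$.

### 5. Momentum distribution and density matrix

To prove uniformity in Eq. (10), it suffices to consider sequences $(\nu,p,t)$ in the stated range along which $y=a|p|^\beta t$ has a limit in $[0,\infty]$.

*Finite limit.* Here $\Delta\to0$ and $\bar\tau a|p|^\beta\to\chi$. By (II), the Laplace transform of the monotone function $z\mapsto W_\sigma(tz)$, at argument $\zeta>0$, tends to $\chi/(\zeta+y)$. Thus $W_\sigma(tz)\to\chi e^{-yz}$ uniformly on $[\varepsilon,1]$.

Insert this and Eq. (B10) into Eq. (6). The two end intervals of length $\varepsilon t$ are controlled by Eqs. (B9)–(B11), and the term containing $f$ is $O(1)$. Letting $\varepsilon\to0$, we find that the two sides of Eq. (10) differ by $o(1/\Psi_t)$. The right side is at least $c/\Psi_t$.

*Infinite limit.* Here $\bar\tau/t\le C(1/y+M^\kappa L_t^{-2})\to0$. By (I) and Eq. (B11), the initial term and the times $t'<t/2$ contribute to Eq. (6) at most

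$$
Ce^{-ct/\bar\tau}/\Psi_t=o\big(\bar\tau/(t\Psi_t)\big).
$$

On $[t/2,t]$, Eqs. (B9) and (B10) allow $j$ to be replaced by $j^*(p,t)$. Hence $P=(1+o(1))\,\bar\tau j^*(p,t)$. The same argument applies to the exponential kernel in Eq. (10), whose mean is $t/y$, and gives the same result.

This proves Eq. (10).

In the quantum model, Eq. (6) holds for $\rho$ if $W_\sigma(t)$ is replaced by the positive matrix $e^{-iHt}|\sigma\rangle\langle\sigma|e^{iH^\dagger t}$, whose trace is $W_\sigma(t)$. In the infinite case, the same estimates give $\rho=j^*[X/2+o(\bar\tau)]$. In the finite case, Appendix A shows that this matrix equals $W_\sigma|0\rangle\langle0|+o(1)$ at times beyond $\varepsilon t$, and that $X/\operatorname{Tr}X\to|0\rangle\langle0|$. This proves Eq. (12).

### 6. Cooled fraction and total mass

For $|p|\le1$, Eqs. (10), (B9) and (B11) give $P\le C\min(1,|\ell_t/p|^\beta)/\Psi_t$, and allow $j^*$ to be replaced by $S$. Dominated convergence in the variable $p/\ell_t$ then yields

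$$
f_c(t)\sim\chi\int_{\mathbb R}dp\int_0^tS(t')\,e^{-a|p|^\beta(t-t')}dt' .
$$

The Laplace transform of the right side is $c_1s^{\alpha-1}G$, which proves Eq. (11).

For the total mass, take a sequence along which $\ell_tL_t$ has a limit in $[0,\infty]$. If the limit is infinite, then $f_c^*\to1$.

Otherwise $1/\Psi_t\asymp L_t$, and for $|p|\asymp L_t$ Eq. (10) reads $P\sim b|p|^\kappa j^*$. Integrating Eq. (B7) gives $\int sb|p|^\kappa Y\,dp=c_2s^\theta$, so

$$
\int b|p|^\kappa j^*(p,t)\,dp=1-f_c^*(t).
$$

By Eq. (B9), the regions $|p|\ll L_t$ and $|p|\gg L_t$ contribute negligibly to this integral. The peak and the region $|p|\asymp L_t$ therefore carry all the probability, which completes the proof.

## Appendix C: Suggested project

The crossover can be examined with a quantum jump simulation; none is reported here. Starting from $(p,\sigma)$, draw a sojourn time from Eq. (3). Then draw $u$ from $N$ and a uniform sign $\sigma'$, and move to $(p-u-\sigma',\sigma')$. For decreasing $\nu$ at fixed $\gamma,\Omega,\delta$, plot the cooled fraction against $t/t_*$ and compare it with Eq. (14), which has no adjustable parameter.
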